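\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\PC}{\mathsf{PC}}
\newcommand{\Adv}{\mathsf{Adv}}
\newcommand{\Heavy}{\mathsf{Heavy}}
\DeclareMathOperator{\Var}{Var}

\title{Tight lower bounds for detecting a planted clique\\ in sublinear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many entries of the adjacency matrix an efficient algorithm must read to detect a clique of size $k=\Theta(n^{1/2+\delta})$ planted in $G(n,1/2)$. Mardia, Verchand and Wein showed that the answer is $(n/k)^{3+o(1)}$ for algorithms that fix their queries in advance and apply a low-degree polynomial. We remove both restrictions, assuming the planted clique conjecture at every constant edge density. In fact we determine the whole tradeoff: up to a factor $n^{o(1)}$, the best advantage of a polynomial-time algorithm making $T$ adaptive queries is $\min\{1,\,T(k/n)^3+\sqrt T(k/n)^2\}$. The known sublinear-time algorithms for detection and recovery therefore have optimal exponents.

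For non-adaptive algorithms, we obtain the exponent $3$ from the conjecture at density $1/2$ alone. We also sharpen the unconditional low-degree theorem. At degree $O(\log n)$ the threshold is $(n/k)^3\log n$ non-adaptive queries, and it rises to $n^{2-o(1)}$ when $k=o(\sqrt{n\log n})$.
\end{abstract}

\section{Introduction}

In many testing problems, efficient algorithms seem to need a much stronger signal than exhaustive search does. The standard example is the planted clique problem~\cite{Jer92,Kuc95}, in which one must decide whether a clique on $k$ random vertices has been added to an Erd\H{o}s--R\'enyi graph $G(n,1/2)$. Exhaustive search succeeds once $k\ge(2+\epsilon)\log_2n$, while every known polynomial-time algorithm needs $k=\Omega(\sqrt n)$~\cite{AKS98}.

For larger cliques, one need not read the whole graph. Write $\rho=k/n$. A clique vertex reveals itself after about $\rho^{-2}$ of its potential edges are examined, and one vertex in $1/\rho$ belongs to the clique. This leads to the algorithm of Mardia, Asi and Chandrasekher~\cite{MAC20}, which runs in time $\widetilde O(\rho^{-3})$ when $k$ exceeds a constant multiple of $\sqrt{n\log n}$. Counting queries alone cannot show that this is optimal, because $\widetilde\Theta(\rho^{-2})$ queries are necessary and sufficient when computation is free~\cite{RS20}.

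Two lower bounds of order $\rho^{-3+o(1)}$ are known, both for algorithms that choose their set of queries (the \emph{mask}) in advance. The first, from~\cite{MAC20}, assumes the planted clique conjecture and covers rectangular masks. The second, due to Mardia, Verchand and Wein~\cite{MVW24}, is unconditional and covers all masks, provided that the answers are processed by a polynomial of degree $o(\log^2n)$. The latter paper asks whether adaptivity helps, and whether optimality follows from the planted clique conjecture. It also asks whether time $n^{2-\Omega(1)}$ is possible for $k=o(\sqrt{n\log n})$.

Our main result (Theorem~\ref{thm:main}) is that \emph{every} polynomial-time algorithm, adaptive or not, needs $\rho^{-3+o(1)}$ queries. It assumes the planted clique conjecture in the form used by Hajek, Wu and Xu~\cite{HWX15}, that is, at every constant edge density. The same theorem finds the best advantage at each smaller query budget. For non-adaptive algorithms, the conjecture at density $1/2$ suffices (Theorem~\ref{thm:nonadaptive}). Finally, Theorem~\ref{thm:lowdeg} removes the polynomial slack from the theorem of~\cite{MVW24}, and answers the last question above in the negative for their class of algorithms at degree $O(\log n)$. Table~\ref{tab} compares these results.

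\begin{table}[h]
\centering
\begin{tabular}{lllll}
\toprule
Queries & Computation & Assumption & Threshold & Reference\\
\midrule
adaptive & unbounded & none & $\widetilde\Theta(\rho^{-2})$ & \cite{RS20}\\
rectangular mask & efficient & $\PC(1/2)$ & $\rho^{-3+o(1)}$ & \cite{MAC20}\\
any mask & degree $o(\log^2n)$ & none & $\rho^{-3+o(1)}$ & \cite{MVW24}\\
\midrule
adaptive & efficient & $\PC(q)$ for all $q$ & $\rho^{-3+o(1)}$ & Theorem~\ref{thm:main}\\
any mask & efficient & $\PC(1/2)$ & $\rho^{-3+o(1)}$ & Theorem~\ref{thm:nonadaptive}\\
any mask & degree $O(\log n)$ & none & $\rho^{-3}\log n$ & Theorem~\ref{thm:lowdeg}\\
\bottomrule
\end{tabular}
\caption{Queries needed to detect a clique of size $k=\rho n=\Theta(n^{1/2+\delta})$, for $0<\delta<1/2$. Here $\PC(q)$ is the planted clique conjecture at edge density $q$. The second row concerns a variant in which vertices join the clique independently.}
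\label{tab}
\end{table}

\subsection{Further related work}

\paragraph{Reductions from planted clique.}
The planted clique conjecture underlies many lower bounds in statistics~\cite{BR13,HWX15,BBH18}. We borrow three devices from earlier work. Assigning each vertex of a large graph a random parent in a small instance comes from~\cite{HWX15}. Splitting one instance into several independent ones with a common clique is the \emph{graph cloning} of Brennan, Bresler and Huleihel~\cite{BBH18}. Enumerating a constant number of clique vertices goes back to~\cite{AKS98}. When the whole graph is visible and $k\ll\sqrt n$, the optimal advantage under the conjecture was found by Hirahara and Shimizu~\cite{HS24} and refined by Nagda and Raghavendra~\cite{NR25}. Theorem~\ref{thm:main} is an analogue under a query budget.

\paragraph{Low-degree polynomials.}
Lower bounds against polynomials~\cite{Hop18,BHK19} need no assumption, but they do not in general imply hardness for all efficient algorithms; see~\cite{Mao26}. Our low-degree proof keeps the first step of~\cite{MVW24}, which conditions on the clique avoiding vertices of large mask degree (see also~\cite{BEH22}). It replaces their rearrangement of the mask by a direct count of subgraphs.

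\paragraph{Query complexity of planted problems.}
Huleihel, Mazumdar and Pal~\cite{HMP24} study planted dense subgraphs in the query model and conjecture hardness between $\rho^{-2}$ and $\rho^{-3}$ queries. Theorem~\ref{thm:nonadaptive} derives the clique case of this from the planted clique conjecture. Huleihel~\cite{Hul26} gives information-theoretic bounds and algorithms for general planted subgraphs under non-adaptive queries. Kunisky and Mao~\cite{KM26} improve the polynomial running times available at $k=\Theta(\sqrt n)$.

\subsection{Open problems}
\begin{itemize}
\item \emph{Adaptivity from density $1/2$ alone.} We have not been able to prove Theorem~\ref{thm:main}(a) from $\PC(1/2)$. It would follow from a positive answer to the question of~\cite{HWX15}, whether $\PC(1/2)$ implies $\PC(q)$ for smaller $q$. Theorem~\ref{thm:nonadaptive} and Remark~\ref{rem:weak} are what we can prove from $\PC(1/2)$.
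\item \emph{Cliques near $\sqrt n$.} For $\sqrt n\le k=o(\sqrt{n\log n})$, Theorem~\ref{thm:main} gives a lower bound of $n^{3/2-o(1)}$ for all efficient algorithms. Theorem~\ref{thm:lowdeg}(c) suggests that the truth is $n^{2-o(1)}$.
\end{itemize}

\section{Problem setup and main results}

Logarithms are natural unless marked otherwise. We encode a graph by signs $Y_{uv}\in\{\pm1\}$, with $+1$ for an edge.

\begin{definition}[Null and planted distributions]
In $G(n,q)$ each edge is present independently with probability $q$. In $G(n,q,k)$ we also choose a uniformly random $k$-set $C\subseteq[n]$ and add all edges inside $C$. We write $\QQ=G(n,1/2)$, $\PP=G(n,1/2,k)$ and $\rho=k/n$. We let $X_v$ indicate $v\in C$, with $X_v=0$ under $\QQ$.
\end{definition}

We will often use that $\PP[U\subseteq C]\le\rho^{|U|}$ for every fixed set $U$.

\begin{definition}[Query algorithms]
A \emph{$T$-query algorithm} $\cA$ reads at most $T$ entries of $Y$ and outputs a bit. Each query may depend on its coins and on earlier answers, and we assume that none is repeated. The queried pairs form the \emph{query graph}. If this graph depends only on the coins, we call it a \emph{mask} and call $\cA$ \emph{non-adaptive}. The \emph{advantage} of $\cA$ is $\Adv(\cA)=|\PP[\cA=1]-\QQ[\cA=1]|$.
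\end{definition}

An \emph{efficient} algorithm is a sequence of randomized procedures, one for each input size, computed by circuits of polynomial size. In particular, parameters may be hard-wired. We ignore the exponentially small error of sampling rational probabilities with fair coins.

\begin{conjecture}[$\PC(q)$; see {\cite[Hypothesis 1]{HWX15}}]
If $K=K(N)$ satisfies $\limsup\log K/\log N<1/2$, then every efficient algorithm has advantage $o(1)$ in distinguishing $G(N,q,K)$ from $G(N,q)$.
\end{conjecture}

Throughout, $c>0$ is a fixed constant and $k=k(n)\le n^{1-c}$. The letter $A$ denotes a sufficiently large constant depending only on $c$. For a budget $T=T(n)\ge1$, put
\[
\alpha^\star(T)=\min\bigl\{1,\ T\rho^3+\sqrt T\rho^2\bigr\}.
\]

\begin{theorem}\label{thm:main}
Let $\sqrt n\le k\le n^{1-c}$.
\begin{itemize}
\item[(a)] (Lower bound) Assume $\PC(q)$ for every constant $q\in(0,1/2]$. For every $\epsilon>0$, every efficient $T$-query algorithm has advantage at most $n^\epsilon\alpha^\star(T)$ for all large $n$. In particular, its advantage is $o(1)$ if $T\le n^{-\epsilon}\rho^{-3}$.
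\item[(b)] (Upper bound) If $k\ge A\sqrt{n\log n}$, some efficient non-adaptive $T$-query algorithm has advantage $\Omega(\alpha^\star(T)/\log n)$.
\end{itemize}
\end{theorem}

Thus for $k=\Theta(n^{1/2+\delta})$, no algorithm detects the clique in time $O(n^\gamma)$ with $\gamma<3(1/2-\delta)$. Some complexity assumption is needed in part (a): if $\mathsf P=\mathsf{NP}$, the exhaustive search of~\cite{RS20} is efficient.

The theorem also settles the exponent for recovery. A recovery algorithm yields a test at the cost of $O(\log^2n)$ more queries, by checking whether $\lceil3\log_2n\rceil$ of its output vertices form a clique. Recovery also needs $\Omega(n)$ queries~\cite{RS20}. So under the hypothesis of part (a), the recovery time $\widetilde O(\rho^{-3}+n)$ of~\cite{MAC20} is optimal up to $n^{o(1)}$.

\begin{theorem}\label{thm:nonadaptive}
Let $\sqrt n\le k\le n^{1-c}$ and $\epsilon>0$, and assume only $\PC(1/2)$. Every efficient non-adaptive algorithm with at most $n^{-\epsilon}\rho^{-3}$ queries has advantage $o(1)$.
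\end{theorem}

Our last result is unconditional and uses the notion of success adopted in~\cite{MVW24}.

\begin{definition}[Separation]
Let $M$ be a mask and let $f$ be a polynomial in $(Y_e)_{e\in M}$ with $\EE_\PP f\ne\EE_\QQ f$. Consider the ratio of $\max\{\Var_\PP f,\Var_\QQ f\}^{1/2}$ to $|\EE_\PP f-\EE_\QQ f|$. We say that $f$ \emph{weakly separates} $\PP$ and $\QQ$ if this ratio is $O(1)$, and \emph{strongly separates} them if it is $o(1)$.
\end{definition}

\begin{theorem}\label{thm:lowdeg}
Let $k\le n^{1-c}$.
\begin{itemize}
\item[(a)] (Lower bound) If $D=o(\log^2n)$ and $|M|=o(\rho^{-3}e^{-AD/\log n}\log n)$, no polynomial of degree at most $D$ on $M$ weakly separates $\PP$ and $\QQ$. For $D=O(\log n)$ the condition is $|M|=o(\rho^{-3}\log n)$.
\item[(b)] (Upper bound) If $k\ge A\sqrt{n\log n}$ and $T=\omega(\rho^{-3}\log n)$, some polynomial of degree $O(\log n)$ on a mask of size at most $T$ strongly separates $\PP$ and $\QQ$.
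\item[(c)] (Small cliques) If $k=o(\sqrt{n\log n})$ and $|M|\le n^{2-c}$, no polynomial of degree $O(\log n)$ on $M$ weakly separates $\PP$ and $\QQ$.
\end{itemize}
\end{theorem}

Since $e^{-AD/\log n}=n^{-o(1)}$, part (a) contains the lower bound of~\cite{MVW24}. We prove Theorem~\ref{thm:main}(a) in Section~\ref{sec:adaptive}, the non-adaptive lower bounds in Section~\ref{sec:masks}, and both upper bounds in Section~\ref{sec:upper}.

\subsection{Overview of the lower bound proof}

We use a successful algorithm to solve an instance with $N$ vertices and about $\rho N$ clique vertices, where $N$ is slightly below $\rho^{-2}$. Such an instance is conjecturally hard.

\paragraph{Step 1: Reducing to algorithms with small query degree.}
We stop querying a vertex once it has appeared in somewhat fewer than $N$ queries. Few vertices reach this cap. If they rarely lie in the clique, the capped algorithm keeps its advantage. Otherwise they form a short list that is unusually rich in clique vertices, and we detect the clique by counting edges between the lists from many runs. In both cases we get a reliable test with far fewer than $N^2$ queries in total and far fewer than $N$ at each vertex.

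\paragraph{Step 2: Answering queries from a small instance.}
We hash the vertices into $[N]$ and answer each query using the corresponding pair of the small instance. Several queries may land on one pair, and they need independent answers. An instance of density $2^{-t}$ supplies $t$ answers per pair. This is the only reason that we need densities below $1/2$.

\paragraph{Step 3: Treating an exhausted pair as evidence.}
Under the planted distribution, an adaptive algorithm might steer its queries into the clique and exhaust some pair. We do not try to bound the probability of this. Under the null distribution the queries are independent of the hash, so for a large constant $t$ no pair is exhausted. The reduction sees when a pair runs out, and it can then safely answer ``planted''.

\section{Proof of the lower bound: Theorem~\ref{thm:main}(a)}\label{sec:adaptive}

In this section $\sqrt n\le k\le n^{1-c}$, so that $n^{-1/2}\le\rho\le n^{-c}$, and $n$ is large. We need two definitions.

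\begin{definition}[Block distributions]
Consider graphs on $[m]\times[n]$, whose \emph{blocks} are the sets $\{i\}\times[n]$. Under $\QQ_m$, all entries are independent uniform signs. Under $\PP_m$, we choose an independent uniform $k$-subset of each block and plant a single clique $C$ on their union.
\end{definition}

The graphs induced on the blocks are independent samples from $\QQ$ or from $\PP$.

\begin{definition}[Spread algorithms]
An algorithm is \emph{$\eta$-spread} if its query graph always has at most $\rho^{-4+4\eta}$ edges and maximum degree at most $\rho^{-2+2\eta}$.
\end{definition}

\begin{lemma}[Capping the query degree]\label{lem:cap}
Fix $\epsilon\in(0,1)$ and let $\eta=\epsilon/4$. Let $\cA$ be an efficient $T$-query algorithm with advantage
\begin{equation}\label{eq:alpha}
\alpha\ge\rho^{-\epsilon}\bigl(T\rho^3+\sqrt T\rho^2\bigr).
\end{equation}
Then there are $m\le n^{O(1)}$ and an efficient $\eta$-spread algorithm $\cB$ with
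\begin{equation}\label{eq:B}
\QQ_m[\cB=1]\le n^{-3}\qquad\text{and}\qquad\PP_m[\cB=1]=1-o(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta=\lfloor\rho^{-2+2\eta}/2\rfloor$. Define $\cA'$ by running $\cA$ with one change. A vertex becomes \emph{saturated} once it has appeared in $\Delta$ queries of $\cA$. Any later query containing it is answered with a fresh uniform sign, without reading the input. The query graph of $\cA'$ has maximum degree at most $\Delta$. The final set $W$ of saturated vertices satisfies $|W|\le\ell:=2T/\Delta$.

Under $\QQ$, both algorithms receive independent uniform signs, so they accept with the same probability. Under $\PP$, condition on $C$. Every answer to a pair not contained in $C$ is a fresh uniform sign in both executions. We can therefore couple them to agree until $\cA$ queries a pair inside $C$ that contains a saturated vertex. Hence
\[
\bigl|\PP[\cA=1]-\PP[\cA'=1]\bigr|\le\PP[W\cap C\ne\emptyset],
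\]
and at least one of the following two cases holds.

\emph{Case 1: $\Adv(\cA')\ge\alpha/2$.} Let $m=\lceil\alpha^{-2}\log^2n\rceil$. The algorithm $\cB$ runs $\cA'$ independently on each block. It accepts if the fraction of accepting runs differs from $\QQ[\cA'=1]$ by at least $\alpha/4$. By Hoeffding's inequality, both error probabilities are at most $2e^{-m\alpha^2/8}\le n^{-3}$. The query degree is at most $\Delta$. Since $\alpha\ge\rho^{-4\eta}\sqrt T\rho^2$, the number of queries is at most
\[
mT\le2\rho^{-4+8\eta}\log^2n\le\rho^{-4+4\eta}.
\]

\emph{Case 2: $\PP[W\cap C\ne\emptyset]\ge\alpha/2$.} In this case $\ell\ge1$. Let $r=\lceil32\,\ell\alpha^{-2}\log n\rceil$ and $m=2r$. The algorithm $\cB$ runs $\cA'$ independently on each block. Let $U$ be the set of saturated vertices in the first $r$ blocks and $U'$ the set in the last $r$ blocks, so that $|U|,|U'|\le r\ell$. Next $\cB$ queries all pairs in $U\times U'$, none of which has been read before. It accepts if the sum $\Sigma$ of these answers is at least $r\ell\log n$.

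Under $\QQ_m$, given the runs, $\Sigma$ is a sum of at most $(r\ell)^2$ independent uniform signs. So $\cB$ accepts with probability at most $e^{-(\log^2n)/2}\le n^{-3}$.

Under $\PP_m$, each block independently has a saturated clique vertex with probability at least $\alpha/2$. Since $r\alpha\ge32\log n$, a Chernoff bound shows that $|U\cap C|$ and $|U'\cap C|$ are both at least $r\alpha/4$ with probability $1-o(1)$. Given $C$ and the runs, the pairs of $U\times U'$ not contained in $C$ carry independent uniform signs. Thus with probability $1-o(1)$,
\[
\Sigma\ge(r\alpha/4)^2-r\ell\log n\ge r\ell\log n .
\]

It remains to count queries. We have $\ell=O(T\rho^{2-2\eta})$ and $\alpha\ge T\rho^{3-4\eta}$, so $\ell/\alpha=O(\rho^{-1+2\eta})$. It follows that
\[
r\ell=O(\rho^{-2+4\eta}\log n)\le\Delta .
\]
The query degree is therefore at most $2\Delta\le\rho^{-2+2\eta}$. The number of queries is at most
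\[
2rT+(r\ell)^2=r\ell\Delta+(r\ell)^2\le2\Delta^2\le\rho^{-4+4\eta}.
\]
In both cases $mT\le\rho^{-4}\le n^2$, so $m\le n^2$ and $\cB$ is efficient.
\end{proof}

We now fix the parameters of the small instance:
\begin{equation}\label{eq:params}
N=\lceil\rho^{-2+\eta}\rceil,\qquad b=\Bigl\lfloor\frac n{2N}\Bigr\rfloor,\qquad K=\Bigl\lfloor\frac kb\Bigr\rfloor,\qquad s=\Bigl\lceil\frac7{c\eta}\Bigr\rceil,\qquad t=2s^2 .
\end{equation}
Note that $s$ and $t$ are constants. Since $\rho^{-2}\le n\le\rho^{-1/c}$, we have $N=o(n)$ and $n=N^{O(1)}$. Moreover
\begin{equation}\label{eq:hard}
1\le K\le4\rho N=O\bigl(N^{(1-\eta)/(2-\eta)}\bigr),
\end{equation}
and the last exponent is less than $1/2$.

\begin{definition}[Random hash]\label{def:hash}
Let $z,z'\in[N+1]$ be distinct. Choose $h:[m]\times[n]\to[N+1]\cup\{\bot\}$ independently on each block, uniformly among the maps with the following fibers in that block:
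\begin{itemize}
\item no vertex is sent to $z$;
\item exactly $b+(k-Kb)$ vertices are sent to $z'$;
\item exactly $b$ vertices are sent to each other element of $[N+1]$;
\item all remaining vertices are sent to $\bot$.
\end{itemize}
\end{definition}

Such maps exist because $0\le k-Kb<b$ and $(N+1)b\le n$. If $S\subseteq[N+1]$ has size $K+1$ and contains $z$ and $z'$, then $h^{-1}(S)$ meets each block in an independent uniform set of size exactly $k$.

\begin{lemma}[Hashing causes few collisions]\label{lem:hash}
Let $F$ be a fixed graph on $[m]\times[n]$ with at most $\rho^{-4+4\eta}$ edges and maximum degree at most $\rho^{-2+2\eta}$. With probability at least $1-n^{-3}$, for all distinct $x,y\in[N+1]$, the set $h^{-1}(\{x,y\})$ spans at most $t$ edges of $F$.
\end{lemma}

\begin{proof}
The graph $F$ has at most $N^2\rho^{2\eta}$ edges and maximum degree at most $N\rho^\eta$. Fix $x$ and $y$. The set $h^{-1}(\{x,y\})$ meets each block in an independent uniform set of size at most $3b\le2n/N$. So it contains any given $j$ vertices with probability at most $(2/N)^j$.

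A graph with more than $2s^2$ edges contains a matching with $s$ edges or a star with $s$ edges. Indeed, otherwise the endpoints of a maximal matching are fewer than $2s$ vertices, each of degree less than $s$, that cover all edges. The expected numbers of such matchings and stars of $F$ inside $h^{-1}(\{x,y\})$ are at most
\[
(N^2\rho^{2\eta})^s(2/N)^{2s}\le(4\rho^\eta)^s
\qquad\text{and}\qquad
2N^2\rho^{2\eta}(N\rho^\eta)^{s-1}(2/N)^{s+1}\le(4\rho^\eta)^s .
\]
Since $\rho^{\eta s}\le n^{-7}$, a union bound over the at most $n^2$ choices of $\{x,y\}$ completes the proof.
\end{proof}

\begin{lemma}[Simulating a spread algorithm]\label{lem:sim}
Let $m\le n^{O(1)}$, and let $\cB$ be an efficient $\eta$-spread algorithm satisfying~\eqref{eq:B}. Then an efficient algorithm distinguishes $G(N+1,2^{-t},K+1)$ from $G(N+1,2^{-t})$ with advantage $1-o(1)$.
\end{lemma}

\begin{proof}
Call the pairs of vertices of the small graph \emph{cells}. We first clone the graph by giving each cell a list of $t$ signs. If the cell is an edge, its list is all $+1$. If not, its list is uniform among the other $2^t-1$ possibilities. Under the null distribution, all these signs are independent and uniform. Given a planted clique $S$, the cells inside $S$ have all signs $+1$, and all other signs are independent and uniform.

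For each ordered pair $(z,z')$ of distinct vertices of the small graph, we perform one \emph{trial}. We draw $h$ as in Definition~\ref{def:hash} and run $\cB$, treating each query $\{u,v\}$ as follows.
\begin{enumerate}
\item If $h(u)=\bot$ or $h(v)=\bot$, answer with a fresh uniform sign.
\item Otherwise assign the query to the cell $\{h(u),h(v)\}$ if $h(u)\ne h(v)$, and to the cell $\{h(u),z\}$ if $h(u)=h(v)$. Answer with the first sign of that cell that this trial has not used.
\item If that cell has no unused sign, declare an \emph{overflow} and stop.
\end{enumerate}
The trial accepts if it overflows or if $\cB$ accepts. Our algorithm accepts if some trial accepts. It is efficient because $n=N^{O(1)}$.

For the analysis, extend every list to an infinite one. Use $+1$'s for cells inside the planted clique, if there is one, and independent uniform signs for the other cells. The \emph{ideal execution} of a trial uses these lists and never stops early. It agrees with the real one until an overflow. Therefore the trial accepts exactly when, in the ideal execution, $\cB$ accepts or some cell receives more than $t$ queries.

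\emph{Null distribution.} Given $h$, each answer in the ideal execution is a fresh uniform sign. So the coins and answers of $\cB$ are distributed as under $\QQ_m$, and they are independent of $h$. In particular, the query graph is independent of $h$. All queries assigned to a cell $\{x,y\}$ lie inside $h^{-1}(\{x,y\})$. By Lemma~\ref{lem:hash} and~\eqref{eq:B}, the trial accepts with probability at most $2n^{-3}$. There are at most $n^2$ trials, so our algorithm accepts with probability $o(1)$.

\emph{Planted distribution.} Condition on $S$, and consider the trial in which $z$ and $z'$ are the two smallest elements of $S$. Put $C=h^{-1}(S)$. Since $z\in S$, a query is assigned to a cell inside $S$ if and only if both of its endpoints lie in $C$. Given $h$, the ideal execution thus answers $+1$ on pairs inside $C$ and gives a fresh uniform sign on every other pair. The set $C$ meets each block in an independent uniform $k$-set. So the ideal execution is distributed exactly as a run of $\cB$ under $\PP_m$, and the trial accepts with probability at least $\PP_m[\cB=1]=1-o(1)$.
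\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We may assume that $\epsilon<1$. Suppose that an efficient $T$-query algorithm has advantage $\alpha>n^\epsilon\alpha^\star(T)$ for infinitely many $n$. For these $n$ we have $\alpha^\star(T)<1$, and~\eqref{eq:alpha} follows because $n\ge1/\rho$. Lemmas~\ref{lem:cap} and~\ref{lem:sim} give efficient tests of advantage $1-o(1)$ between $G(N+1,2^{-t},K+1)$ and $G(N+1,2^{-t})$.

Since $N\to\infty$, we may pass to a subsequence on which the values of $N$ are distinct. At all other input sizes, take clique size $1$ and a constant test. By~\eqref{eq:hard}, the resulting sequence contradicts $\PC(2^{-t})$.

Finally, if $T\le n^{-\epsilon}\rho^{-3}$ then $\alpha^\star(T)\le2n^{-\epsilon/2}$. The last assertion follows by applying the bound with $\epsilon/4$ in place of $\epsilon$.
\end{proof}

\begin{remark}[Weak signals]\label{rem:weak}
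Suppose that the entries inside $C$ are independent signs with a constant mean $\beta>0$, where $(1+\beta)^t\le2$ and $t=t(c,\epsilon)$ is as in~\eqref{eq:params}. For this planted dense subgraph problem, the adaptive bound $n^\epsilon\alpha^\star(T)$ follows from $\PC(1/2)$ alone. The proof needs two changes. In Case 2 of Lemma~\ref{lem:cap}, take $r=\lceil32\,\ell\beta^{-1}\alpha^{-2}\log n\rceil$, since the mean of $\Sigma$ is multiplied by $\beta$. In Lemma~\ref{lem:sim}, let $\mu_\beta$ be the law of $t$ independent signs of mean $\beta$. Draw the list of an edge from $\mu_\beta$, and that of a non-edge from $2\mu_0-\mu_\beta$, which is a probability distribution by the condition on $\beta$. The ideal lists inside $S$ are then extended by signs of mean $\beta$.
\end{remark}

\section{Proofs of the non-adaptive lower bounds}\label{sec:masks}

\subsection{Density $1/2$: Theorem~\ref{thm:nonadaptive}}

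For a fixed mask, vertices of small degree carry almost no information, even for an unbounded observer. The remaining vertices are few enough to embed in a hard instance without collisions.

\begin{lemma}[Light vertices can be erased]\label{lem:light}
Let $M$ be a mask, and let $\Heavy$ be the set of vertices of $M$-degree greater than $1/\rho$. Let $\PP_M$ be the law of $(Y_e)_{e\in M}$ under $\PP$. Let $\widetilde\PP_M$ be the law obtained by replacing each entry whose pair is not contained in $\Heavy$ by a fresh uniform sign. Then $|\Heavy|\le2\rho|M|$ and
\[
d_{\mathrm{TV}}(\PP_M,\widetilde\PP_M)^2\le|M|\rho^3+\rho(1+\log n).
\]
\end{lemma}

\begin{proof}
The first bound holds because the degrees sum to $2|M|$. List the vertices outside $\Heavy$ as $w_1,\dots,w_J$. Put $V_j=\Heavy\cup\{w_1,\dots,w_{j-1}\}$, and let $\Gamma_j$ be the set of mask neighbors of $w_j$ in $V_j$. Then $|\Gamma_j|\le1/\rho$ and $\sum_j|\Gamma_j|\le|M|$.

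Reveal the entries inside $\Heavy$ first, and then the rows $Y^{(j)}=(Y_{w_jv})_{v\in\Gamma_j}$ in order. The entries inside $\Heavy$ have the same law under both distributions. Under $\widetilde\PP_M$, each row is uniform and independent of the past.

Under $\PP$, condition also on $(X_v)_{v\in V_j}$. Then $Y^{(j)}$ is independent of the entries revealed before it. With $r_j=J-j+1$, define
\[
\pi_j=\frac1{r_j}\sum_{i\ge j}X_{w_i},\qquad d_j=\sum_{v\in\Gamma_j}X_v .
\]
Both are determined by the conditioning, and $\pi_j$ is the conditional probability that $w_j\in C$. The row $Y^{(j)}$ is uniform with probability $1-\pi_j$. With probability $\pi_j$, it is uniform except that $d_j$ specified coordinates equal $+1$. Its $\chi^2$-divergence from the uniform law is therefore $\pi_j^2(2^{d_j}-1)$. The chain rule, convexity of the Kullback--Leibler divergence, and the inequality $\mathrm{KL}\le\chi^2$ give
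\[
\mathrm{KL}(\PP_M\,\|\,\widetilde\PP_M)\le\sum_j\EE\bigl[\pi_j^2(2^{d_j}-1)\bigr].
\]
Expand $2^{d_j}-1=\sum_{\emptyset\ne U\subseteq\Gamma_j}\prod_{v\in U}X_v$, and expand the square in $\pi_j^2$. Bounding each monomial by the corresponding power of $\rho$, we obtain
\[
\EE\bigl[\pi_j^2(2^{d_j}-1)\bigr]
\le\bigl((1+\rho)^{|\Gamma_j|}-1\bigr)\Bigl(\rho^2+\frac\rho{r_j}\Bigr)
\le2\rho^3|\Gamma_j|+\frac{2\rho}{r_j}.
\]
The last step uses $(1+\rho)^{|\Gamma_j|}-1\le2\rho|\Gamma_j|\le2$. Summing over $j$ and applying Pinsker's inequality proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonadaptive}]
We may assume that $\epsilon<1$. Let $\cA$ be the algorithm, whose masks have size at most $\rho^{-3+\epsilon}$. Put $N=\lceil\rho^{-2+\epsilon/2}\rceil$ and $K=\lfloor\rho N\rfloor$. As in~\eqref{eq:hard}, we have $K\le N^{1/2-\Omega(1)}$. Also $N\le n\le N^{O(1)}$.

Given a graph on $[N]$, draw the coins of $\cA$ and compute its mask $M$. The set $\Heavy$ has size $d\le2N\rho^{\epsilon/2}=o(N)$. Identify it with the first $d$ vertices of the small graph. Answer the queries inside $\Heavy$ from the small graph and all others with fresh uniform signs. Return the output of $\cA$.

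If the small graph is drawn from $G(N,1/2)$, the answers have exactly their null law. Suppose that it is drawn from $G(N,1/2,K)$. The clique indicators on $\Heavy$ are then $d$ draws without replacement from an urn of $N$ balls, of which $K$ are marked. Under $\widetilde\PP_M$, they come from an urn of $n$ balls, of which $k$ are marked. Given these indicators, the answers have the same law in both cases.

By a theorem of Diaconis and Freedman~\cite{DF80}, $d$ draws with and without replacement from a two-color urn of $N$ balls are within total variation distance $4d/N$. Since $|K/N-\rho|\le1/N$, the two laws of the indicators are within distance $4d/N+d/N+4d/n=o(1)$. By Lemma~\ref{lem:light}, the answers are then within distance $o(1)$ of $\PP_M$, uniformly in $M$.

Our test therefore has advantage $\Adv(\cA)-o(1)$ or more. If $\Adv(\cA)$ does not tend to zero, passing to a subsequence as before contradicts $\PC(1/2)$.
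\end{proof}

\subsection{Low-degree polynomials: Theorem~\ref{thm:lowdeg}(a) and (c)}

For a set of pairs $H$, let $V(H)$ be the set of their endpoints and let $\chi_H=\prod_{e\in H}Y_e$. The first lemma is the standard conditional low-degree criterion (compare~\cite[Proposition 6.2]{BEH22}).

\begin{lemma}[Conditioning]\label{lem:cond}
Let $E$ be an event determined by $C$, with $\PP[E]=1-o(1)$. Suppose that
\begin{equation}\label{eq:ldlr}
\sum_{H\subseteq M,\ 1\le|H|\le D}\PP[V(H)\subseteq C\mid E]^2=o(1).
\end{equation}
Then no polynomial of degree at most $D$ on $M$ weakly separates $\PP$ and $\QQ$.
\end{lemma}

\begin{proof}
Suppose that $f$ does. Normalize so that $\EE_\QQ f=0$ and $\EE_\PP f=1$, in which case both variances are $O(1)$. By Cauchy--Schwarz,
\[
|\EE_\PP[f\mid E]-1|\le\frac{\sqrt{\PP[E^c]\Var_\PP f}}{\PP[E]}=o(1).
\]
On the other hand, write $f=\sum_H\hat f_H\chi_H$, summed over the sets $H$ in~\eqref{eq:ldlr}. We have $\sum_H\hat f_H^2=\Var_\QQ f=O(1)$ and $\EE_\PP[\chi_H\mid E]=\PP[V(H)\subseteq C\mid E]$. Cauchy--Schwarz now gives $\EE_\PP[f\mid E]=o(1)$, a contradiction.
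\end{proof}

\begin{lemma}[Counting subgraphs of a mask]\label{lem:count}
Let $M$ have maximum degree at most $\Delta$, and let $p>0$ and $s\ge1$ be real. If
\[
\theta:=|M|\,p^4\exp\bigl(D/s+2s+2\Delta p^2e^{2s}\bigr)<1,
\]
then $\sum_{H\subseteq M,\ 1\le|H|\le D}p^{2|V(H)|}\le\theta/(1-\theta)$.
\end{lemma}

\begin{proof}
Choose a maximal matching in each $H$. It suffices to show that the sets $H$ whose matching has $\nu$ edges contribute at most $\theta^\nu$.

There are at most $|M|^\nu$ choices for the matching. Its vertex set $U$ has size $2\nu$ and meets every edge of $H$. So $H$ is determined by its edges inside $U$ and, for each $w\notin U$, by the neighbors of $w$ in $U$. Let $d_w\le2\nu$ be the number of mask neighbors of $w$ in $U$. Then $\sum_wd_w\le2\nu\Delta$.

Put $x=\min\{1,s/\nu\}$, and note that $1\le x^{|H|-D}$ whenever $|H|\le D$. The contribution is therefore at most
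\[
x^{-D}\,(|M|p^4)^\nu\,(1+x)^{\binom{2\nu}2}\prod_{w\notin U}\Bigl(1+p^2\bigl((1+x)^{d_w}-1\bigr)\Bigr).
\]
We have $x^{-D}\le e^{D\nu/s}$. Since $\nu x\le s$, we also have $(1+x)^{\binom{2\nu}2}\le e^{2\nu s}$ and $(1+x)^{d_w}-1\le d_we^{2s}$. The product over $w$ is thus at most $\exp(2\nu\Delta p^2e^{2s})$, which gives the bound $\theta^\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lowdeg}(a) and (c)]
In both parts take $s=1+2D/(c\log n)$. Then $D/s\le(c/2)\log n$ and $s=o(\log n)$.

For part (a), let $A\ge4/c$, so that $e^{2s}\le e^2e^{AD/\log n}$. By the hypothesis on $|M|$, we can choose $\Delta>0$ with
\[
|M|\rho=o(\Delta)\qquad\text{and}\qquad\Delta\rho^2e^{2s}=o(\log n).
\]
Let $B$ be the set of vertices of $M$-degree greater than $\Delta$. Then $|B|\le2|M|/\Delta=o(1/\rho)$, so the event $E=\{C\cap B=\emptyset\}$ has probability $1-o(1)$. Given $E$, the clique is a uniform $k$-subset of $[n]\setminus B$. Hence $\PP[V(H)\subseteq C\mid E]$ vanishes if $H$ touches $B$, and is at most $(2\rho)^{|V(H)|}$ otherwise.

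Apply Lemma~\ref{lem:count} with $p=2\rho$ to the edges of $M$ that avoid $B$. Since $|M|p^4=O(\rho\log n)\le n^{-c+o(1)}$, we get $\theta\le n^{-c/2+o(1)}$. Lemma~\ref{lem:cond} finishes the proof.

For part (c), let $E$ be the whole space, and take $\Delta=n$ and $p=\rho$. Now $s=O(1)$ and $\Delta p^2=k^2/n=o(\log n)$, while $|M|p^4\le n^{-c}\log^2n$. Again $\theta\le n^{-c/2+o(1)}$, and Lemma~\ref{lem:cond} applies.
\end{proof}

\section{Proofs of the upper bounds: Theorems~\ref{thm:main}(b) and~\ref{thm:lowdeg}(b)}\label{sec:upper}

Both proofs use the degree estimates of~\cite{Kuc95,MAC20}. Let $\rho'=(k-1)/(n-1)\in[\rho/2,\rho]$. Let $R=\lceil A_0\rho^{-2}\log n\rceil$, where $A_0$ is a large absolute constant. If $A$ is large enough and $k\ge A\sqrt{n\log n}$, then $R\le n/2$. For $L\le n/2$, consider the mask joining $[L]$ to the last $R$ vertices, and set
\[
g_i=\frac1{\rho'R}\sum_{j>n-R}Y_{ij},\qquad\xi_i=g_i-X_i\qquad(i\in[L]).
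\]

\begin{lemma}[Degrees estimate clique membership]\label{lem:subg}
Under both $\PP$ and $\QQ$, we have $\EE e^{u\xi_i}\le e^{u^2\sigma^2/2}$ for all real $u$, where $\sigma^2=8/(A_0\log n)$.
\end{lemma}

\begin{proof}
Given $X_i=0$, the variable $\rho'R\,\xi_i$ is a sum of $R$ independent uniform signs. Given $X_i=1$, it equals $J-\EE J$ plus a sum of $R-J$ independent uniform signs. Here $J$ is the hypergeometric number of clique vertices among the last $R$, and $\EE J=\rho'R$. Hoeffding's bound for sampling without replacement~\cite{Hoe63} states that $\EE e^{u(J-\EE J)}\le e^{u^2R/8}$. In both cases, then, $\EE e^{u\rho'R\xi_i}\le e^{u^2R}$. The lemma follows since $2/(\rho'^2R)\le\sigma^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
\emph{Large budgets.} Suppose that $T\ge R$, so that $\alpha^\star(T)\le2\min\{1,T\rho^3\}$. Take $L=\min\{\lfloor T/R\rfloor,\lceil1/\rho\rceil\}$ and accept if some $g_i$ exceeds $1/2$. By Lemma~\ref{lem:subg}, all $|\xi_i|$ are below $1/2$ except with probability $n^{-2}$. On this event we accept exactly when $[L]$ contains a clique vertex. The advantage is at least
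\[
1-(1-\rho)^L-2n^{-2}=\Omega(\min\{1,L\rho\})=\Omega(\alpha^\star(T)/\log n).
\]

\emph{Small budgets.} Suppose that $T<R$, so that $\alpha^\star(T)=O(\log n)\cdot\min\{\sqrt T\rho^2,\rho\}$. Let $r$ be the largest odd integer not exceeding $\min\{T,\rho^{-2}\}$. Query $r$ pairs at vertex $1$ and accept if their sum is positive. The acceptance probability is $1/2$ under $\QQ$, and also under $\PP$ given $X_1=0$.

Given that $X_1=1$ and that $j$ of the other endpoints lie in $C$, the acceptance probability is $\frac12+\frac12\Pr[|S|<j]$, where $S$ is a sum of $r-j$ uniform signs. The interval $(-j,j)$ contains the $j$ most likely points of the parity class of $S$. By Chebyshev's inequality, at most $3\sqrt r$ points carry mass at least $3/4$. Hence $\Pr[|S|<j]\ge\frac14\min\{1,j/\sqrt r\}$.

Given $X_1=1$, the number $J$ of such endpoints has $\EE J=r\rho'$ and $\EE J^2\le r\rho'+r^2\rho'^2$. Using $\min\{1,y\}\ge y-y^2/4$ and $\sqrt r\rho'\le1$, we get $\EE\min\{1,J/\sqrt r\}\ge\sqrt r\rho'/2$. The advantage is therefore $\Omega(\sqrt r\rho^2)=\Omega(\min\{\sqrt T\rho^2,\rho\})$.
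\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lowdeg}(b)]
Take $L=\min\{\lfloor T/R\rfloor,\lfloor n/2\rfloor\}$, so that $L\rho\to\infty$. As in~\cite{MVW24}, we use the threshold polynomial of Schramm and Wein~\cite{SW22},
\[
\tau(y)=(2\ell+1)\binom{2\ell}\ell\int_0^yu^\ell(1-u)^\ell\,du ,
\]
but with $\ell=\lceil\log n\rceil$. It satisfies $\tau(1-y)=1-\tau(y)$. Bounding the integrand shows that for $a\in\{0,1\}$ and all real $\xi$,
\[
|\tau(a+\xi)-a|\le(2\ell+1)4^\ell|\xi|^{\ell+1}(1+|\xi|)^\ell\le(2\ell+1)8^\ell\bigl(|\xi|^{\ell+1}+|\xi|^{2\ell+1}\bigr).
\]
Lemma~\ref{lem:subg} implies that $\|\xi_i\|_j=O(\sigma\sqrt j)$ for all $j\ge1$. For $A_0$ large enough, this is at most $e^{-3}/8$ whenever $j\le4\ell+2$. Consequently, under both distributions,
\[
\|\tau(g_i)-X_i\|_2\le(2\ell+1)e^{-3\ell}\le n^{-2}.
\]
The polynomial $f=\sum_{i\le L}\tau(g_i)$ has degree $O(\log n)$ and is within $1/n$ of $\sum_{i\le L}X_i$ in $L^2$. The latter sum vanishes under $\QQ$. Under $\PP$ it has mean $L\rho$ and variance at most $L\rho$. Since $L\rho\to\infty$, the polynomial $f$ strongly separates $\PP$ and $\QQ$.
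\end{proof}

\end{document}
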